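\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SPT}{\mathbf{SPT}}
\newcommand{\MPT}{\mathbf{MPT}}
\newcommand{\Ap}{\mathit{Ap}}
\newcommand{\It}{\mathrm{It}}
\newcommand{\best}{\mathrm{best}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{The Exact Cost of Second Order Polynomial Bounds\\
for Feasible Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ignjatovic and Sharma proved that a type 2 functional is basic feasible
whenever an oracle Turing machine computes it in second order polynomial
time, at one step per query. We prove the optimal quantitative form of
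this theorem. If the time bound has depth $d$, then the functional is
definable with limited recursions on notation nested $d+1$ deep. It is
also a composition of $d+1$ moderately polynomial time operators, and of
$d+2$ strongly polynomial time operators. For every $d$, a single
$0$--$1$ valued functional shows that none of these three numbers can be
lowered. We likewise determine the exact cost of eliminating the two
polynomially bounded recursion schemata of Ignjatovic and Sharma.

It follows that the $\lambda$-closure in the characterization of Kapron
and Steinberg can be replaced by plain composition, and that the number
of factors and the nesting of recursions both give strict hierarchies.
The upper bounds come from a feasible substitute for a second order
polynomial clock, and the lower bounds from nested pointer chasing.
\end{abstract}

\section{Introduction}

\subsection{Recursion Theory of Feasible Functionals}

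Cobham \cite{Cob} showed that the polynomial time functions are generated
from a few initial functions by composition and limited recursion on
notation. The proof gives a normal form: compute a time bound, and then
simulate the machine by one recursion. Mehlhorn \cite{Meh} carried
Cobham's schemata over to functionals, and obtained what is now called
the class $\B$ of \emph{basic feasible functionals}. We ask how deeply
recursions must be nested in this class.

We write $|x|$ for the binary length of $x$, with $|0|=0$, and $x\res i$
for the number formed by the $i$ leading digits of $x$ (so $x\res i=x$
for $i\ge|x|$). Tuples $\tup{x,y,\dots}$ are coded by Cantor's pairing
function. Functionals have one argument $f\in\mathbb N^{\mathbb N}$ and
several number arguments, which we code into one when convenient. The
application functional is $\Ap(f,x)=f(x)$. A functional $F$ is defined
from $G,H,K$ by \emph{limited recursion on notation} if
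\begin{align}
F(f,\vec x,0)&=G(f,\vec x),\label{r1}\\
F(f,\vec x,y)&=H(f,\vec x,F(f,\vec x,\lfloor y/2\rfloor),y),
   \qquad y>0,\label{r2}\\
|F(f,\vec x,y)|&\le|K(f,\vec x,y)|.\label{r3}
\end{align}

\begin{definition}
$\B_0$ is the closure of the polynomial time functions and $\Ap$ under
composition, that is, substitution for number arguments. $\B_{r+1}$ is
the closure under composition of $\B_r$ together with the functionals
defined by limited recursion on notation from $G,H,K\in\B_r$. The members
of $\B_r$ are said to have \emph{level} $r$.
\end{definition}

Thus $\B=\bigcup_r\B_r$. All polynomial time functions have level $0$, so
the level counts only the recursions which involve $f$.

\begin{definition}[Kapron and Cook \cite{KC}]
The \emph{norm} of $f$ is the function $|f|(n)=\max_{|z|\le n}|f(z)|$.
\emph{Second order polynomials} $P(l,\vec n)$ are the terms built from
natural numbers and the variables $\vec n$ by addition, multiplication
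and application of the function variable $l$. The \emph{depth} of $P$ is
the greatest number of nested applications of $l$.
\end{definition}

The following schemata are due to Ignjatovic and Sharma \cite{IS}.

\begin{definition}\label{schemata}
$F$ is defined from $G,H$ by \emph{polynomially bounded recursion on
notation} with bound $Q$ if \eqref{r1} and \eqref{r2} hold and always
$|F(f,x,y)|\le Q(|f|,|x|,|y|)$.

$F$ is defined from $G,H$ by \emph{polynomially bounded recursion of
polynomial length} with bounds $(Q,P)$ if
$F(f,x)=F^*(f,x,P(|f|,|x|))$, where
\[
F^*(f,x,0)=G(f,x),\qquad F^*(f,x,y+1)=H(f,x,F^*(f,x,y),y),
\]
and for all $f,f',x$:
\begin{enumerate}
\item[(a)] $|F^*(f,x,y)|\le Q(|f|,|x|)$ for $y\le P(|f|,|x|)$;
\item[(b)] $F^*(f,x,y)=F(f,x)$ for $y\ge P(|f|,|x|)$;
\item[(c)] if $F^*(f,x,y)=F^*(f',x,y)$ for all $y\le P(|f|,|x|)$, then
this equality holds for all $y$.
\end{enumerate}
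\end{definition}

It is proved in \cite{IS} that $\B$ is closed under both schemata. We
show that each unit of depth in the bound costs exactly one level.

\medskip\noindent\textbf{Theorem \ref{rec}.} {\sl If $F$ is defined from
$G,H\in\B_r$ by either schema, with bounds of depth at most $d$, then
$F\in\B_{r+d+1}$. For each schema and all $r,d\ge0$, some such $F$ is not
in $\B_{r+d}$.}

\subsection{Turing Machine Characterization}

Our machines are those of \cite{IS}. A query $z$ is written on a query
tape. In one step that tape is erased, and $f(z)$ appears on a read-only
answer tape with the head on its first cell. Numbers are written with the
leading digit first, and the output is written on a separate tape.

Mehlhorn \cite{Meh} characterized $\B$ by machines whose running time is
bounded by the length of a member of $\B$. Kapron and Cook \cite{KC} used
second order polynomials instead, charging $|f(z)|$ steps for the query
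$z$. The main theorem of \cite{IS} removes this charge.

\begin{definition}
$F$ is \emph{computable in polynomial time of depth $d$} if, for some
second order polynomial $P$ of depth at most $d$, some machine computes
$F(f,x)$ within $P(|f|,|x|)$ steps for all $f$ and $x$, each query
counting as one step.
\end{definition}

\noindent\textbf{Theorem} (Ignjatovic and Sharma \cite{IS}). {\sl A
functional is basic feasible if and only if it is computable in
polynomial time of some depth.}

\medskip
The substantial direction is from machines to $\B$. We sharpen it both in
terms of levels and in terms of the machines described next.

\subsection{Machines with Finitely Many Revisions}

A machine has \emph{step-count} $p$ if every run takes at most $p(m)$
steps, where $m$ is the greatest length of the input and of the answers
received in that run. A \emph{length revision} is an answer longer than
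the input and all earlier answers. A \emph{lookahead revision} is a query
longer than all earlier queries.

\begin{definition}
$F$ is \emph{strongly polynomial time}, $F\in\SPT$, if it is computed by
a machine with a polynomial step-count and at most a constant number of
length revisions \cite{KaS}. It is \emph{moderately polynomial time},
$F\in\MPT$, if the same holds with lookahead revisions in place of length
revisions \cite{KS}. The bounds must hold for all oracles and inputs.
\end{definition}

Regard $F(f,x)$ as the operator $f\mapsto\lambda x.F(f,x)$, and put
\[
(F\circ G)(f,x)=F(\lambda u.G(f,u),x).
\]
We extend $\circ$ to classes, and write $\mathcal C^k$ for the class of
compositions of $k$ members of $\mathcal C$. The identity operator is
$\Ap$, and $\mathcal C^0=\{\Ap\}$.

The closest earlier work is that of Kapron and Steinberg \cite{KS}. They
proved that $\SPT\subsetneq\MPT\subsetneq\B$, and that closing either
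class under $\lambda$-abstraction and application gives $\B$ at type 2.
They give only partial information on when a computation has to be split
into such pieces. Later characterizations of $\B$ by typed programs
\cite{HKMP} build on their result. Our main theorem determines the number
of pieces.

\medskip\noindent\textbf{Theorem \ref{main}.} {\sl Let $d\ge0$. Every
functional computable in polynomial time of depth $d$ belongs to
\[
\B_{d+1}\cap\MPT^{d+1}\cap\SPT^{d+2}.
\]
Some $0$--$1$ valued functional computable in polynomial time of depth
$d$ belongs to none of $\B_d$, $\MPT^d$ and $\SPT^{d+1}$.}

\medskip
In particular, no normal form with a bounded nesting of recursions exists
at type 2. It is observed in \cite{IS} that Cobham's argument breaks down
for functionals; the theorem shows that its conclusion fails as well.

One statement of \cite{KS} needs correction. It is asserted there that
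$\MPT\subseteq\SPT^2$. With the definitions above, which are those of
\cite{KS} with numbers in place of strings, Proposition~\ref{three} gives
a counterexample and shows that the correct exponent is $3$. We do not
use the asserted inclusion. The $\lambda$-closure theorem of \cite{KS}
remains true, and Corollary~\ref{hier} strengthens it.

\subsection{Proof Techniques}

The proofs in \cite{IS} go through witnessing in second order bounded
arithmetic. We construct the definitions directly, so as to count their
recursions. Although $P(|f|,|x|)$ cannot be feasibly majorized, one can
feasibly find a budget which majorizes $P(|f'|,|x|)$ for some $f'$ that
the computation, run on that budget, cannot tell from $f$
(Theorem~\ref{clock}). Two ideas here are borrowed. Replacing $f$ by its
restriction to the queries made is a device of \cite{Cook,KC,IS}.
Remembering a short query with a long answer, and searching exhaustively
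once answers are exponentially long, goes back to Kapron and Cook
\cite{KC}.

The hard functionals are nested versions of the truncated iteration used
in \cite{KS} to separate $\MPT$ from $\B$. The use of random pointers is
familiar from round lower bounds in communication complexity \cite{NW}.
Here the pointers grow rapidly in length, and each layer of machines is
forced to make a revision for each subtree that the layer below cannot
cross. Osipov \cite{Osi} obtains nesting hierarchies for much weaker
recursion algebras by counting queries to a Boolean oracle. Such counting
cannot separate our levels, since on Boolean oracles every member of $\B$
agrees with a member of $\B_1$.

\section{Second order polynomials}

The variable $l$ ranges over nondecreasing functions, so second order
polynomials are monotone in all arguments. Ordinary polynomials have
natural coefficients. For an ordinary polynomial $q$ put
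\[
Q_0(l,n,L)=L,\qquad Q_{k+1}(l,n,L)=Q_k\bigl(l,n,q(n+l(L))\bigr).
\]
The next lemma is a variant of the polynomial majorants of Kawamura and
Steinberg \cite{KaS}.

\begin{lemma}\label{major}
If $P(l,n)$ has depth at most $d$, there is a polynomial $q$ with
$q(m)\ge m$ such that $P(l,n)\le Q_d(l,n,q(n))$ for all $l,n$.
\end{lemma}

\begin{proof}
Each subterm of $P$ of depth $i$ is an ordinary polynomial in $n$ and in
terms $l(P')$, with $P'$ a subterm of depth less than $i$. Choose
$q(m)\ge m$ to dominate all these polynomials when every variable is set
to $m$. Put $L_0=q(n)$ and $L_{i+1}=q(n+l(L_i))$. This sequence is
nondecreasing, and by induction each subterm of depth $i$ is at most
$L_i$. Finally, $L_d=Q_d(l,n,q(n))$.
\end{proof}

\section{Levels of Recursion}

For a functional $H(f,\vec x,v)$ define $\It_H(f,\vec x,a,b,y)=v_{|y|}$,
where
\[
v_0=\min(a,b),\qquad v_{i+1}=\min(H(f,\vec x,v_i),b).
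\]
Such iteration is known to be equivalent to limited recursion
\cite{KS2}. We check that the equivalence respects levels.

\begin{lemma}\label{iter}
$\B_{r+1}$ is the closure of $\B_r\cup\{\It_H:H\in\B_r\}$ under
composition.
\end{lemma}

\begin{proof}
$\It_H$ is a limited recursion with bound $b$. Conversely, let $F$
satisfy \eqref{r1}--\eqref{r3} with $G,H,K\in\B_r$. A first iteration has
states $\tup{i,i'}\le\tup{|y|,|y|}$, where $i'$ maximizes
$K(f,\vec x,y\res i')$ over $i'\le i$. From its result we get
$k=\max_iK(f,\vec x,y\res i)$. A second iteration, with states
$\tup{i,F(f,\vec x,y\res i)}\le\tup{|y|,2^{|k|}}$, computes $F$. Both
step functionals have level $r$.
\end{proof}

So a loop with a body of level $r$ has level $r+1$, provided that the
number of rounds and the length of the state are bounded by an ordinary
polynomial in the lengths of its number parameters.

\begin{lemma}\label{subst}
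$\B_s\circ\B_r\subseteq\B_{s+r}$.
\end{lemma}

\begin{proof}
Use induction on the definition of the outer functional, with any number
of number arguments. The substitution turns $\Ap$ into a member of
$\B_r$, commutes with composition, and turns $\It_H$ with $H\in\B_{s-1}$
into $\It_{H'}$ with $H'\in\B_{s+r-1}$.
\end{proof}

For a finite set $Z$, let $\best(f,Z,w)$ be the least $z$ which maximizes
$|f(z)|$ on $\{0\}\cup\{z\in Z:|z|\le|w|\}$.

\begin{definition}
A \emph{support of level $r$} for $R(f,\vec x)$ is a family of finite
sets $Z(f,\vec x)$ such that $R(f',\vec x)=R(f,\vec x)$ whenever $f'$
agrees with $f$ on $Z(f,\vec x)$, and such that the functional
$\best(f,Z(f,\vec x),w)$ is in $\B_r$.
\end{definition}

\begin{lemma}\label{supp}
Every $R\in\B_r$ has a support of level $r$.
\end{lemma}

\begin{proof}
Use induction on a definition of $R$ as in Lemma~\ref{iter}. Take
$\emptyset$ for a polynomial time function and $\{x\}$ for $\Ap(f,x)$.
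For a composition, take the union of the supports of its components, at
the arguments where they are evaluated. The best point of the union is
the best of a fixed number of candidates, and choosing it has level $0$.

For $\It_H$, take the union of the supports of $H$ at $(f,\vec x,v_i)$,
$i<|y|$. If $f'$ agrees with $f$ on this set, then by induction on $i$ it
produces the same $v_i$. The best point is computed by a loop whose state
consists of $v_i$ and the best point so far. The latter has length at
most $|w|$, and the body has the level of $H$.
\end{proof}

All our upper bounds rest on the following theorem. It assumes no
relation between $R$ and $P$.

\begin{theorem}\label{clock}
Let $r\ge1$, let $R(f,x,\tau)\in\B_r$, and let $P$ have depth at most
$d$. There is $T\in\B_{r+d}$ such that for all $f$ and $x$, with
$\tau=T(f,x)$, some function $f'$ satisfies
\[
R(f',x,\tau)=R(f,x,\tau)\qquad\text{and}\qquad P(|f'|,|x|)\le|\tau|.
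\]
Moreover, $R(f,x,T(f,x))$ has the form $\Psi\circ W$, where $\Psi\in\B_d$
and $W\in\B_r$ is given by \eqref{W} below.
\end{theorem}

\begin{proof}
Fix any support $Z$ of level $r$ for $R$, and put
\[
Z'(f,x,\tau)=Z(f,x,\tau)\cup\{0,1,\dots,|\tau|\},\qquad
A(f,x,\tau,w)=\best(f,Z'(f,x,\tau),w).
\]
The added points are scanned by a loop of level $1$, so $A\in\B_r$. For
given $f$ and $x$, let $f_\tau$ equal $f$ on $Z'(f,x,\tau)$ and $0$
elsewhere. Then $R(f_\tau,x,\tau)=R(f,x,\tau)$, and
\begin{align}
|f(A(f,x,\tau,w))|&=|f_\tau|(|w|),\label{A1}\\
|f_\tau|(|w|)&=|f|(|w|)\qquad\text{if }|\tau|\ge2^{|w|}.\label{A2}
\end{align}

Take $q$ from Lemma~\ref{major} and write $n=|x|$. We construct
functionals $T_k(f,x,w)$ such that $\tau=T_k(f,x,w)$ always satisfies
\begin{equation}\label{inv}
|w|\le|\tau|\qquad\text{and}\qquad Q_k(|f_\tau|,n,|w|)\le|\tau|.
\end{equation}
Let $T_0(f,x,w)=w$. Given $T_k$, write $L=|w|$, put $z_0=0$, and for
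$j\ge0$ let
\begin{align*}
m_j&=2|f(z_j)|+L+1,& w_j&=2^{q(n+m_j)}-1,\\
\tau_j&=T_k(f,x,w_j),& z'_j&=A(f,x,\tau_j,w).
\end{align*}
Call round $j$ \emph{successful} if $|f(z'_j)|\le m_j$. In that case put
$z_{j+1}=z_j$, and otherwise put $z_{j+1}=z'_j$. Define
$T_{k+1}(f,x,w)=\tau_{L+1}$. Note that $|z_j|\le L$ and
$|\tau_j|\ge|w_j|\ge m_j\ge L$ for all $j$.

We claim that round $L+1$ is successful. If not, then no earlier round is
successful either, because a successful round is repeated forever. Hence
$|f(z_{j+1})|>2|f(z_j)|$ for $j\le L$, which gives $|f(z_L)|\ge2^L-1$ and
$|\tau_L|\ge m_L\ge2^L$. By \eqref{A1} and \eqref{A2}, the point
$z_{L+1}=z'_L$ satisfies $|f(z_{L+1})|=|f|(L)$. So
$|f(z'_{L+1})|\le|f|(L)\le m_{L+1}$, a contradiction.

Let $\tau=\tau_{L+1}$. By the claim and \eqref{A1},
$|f_\tau|(L)\le m_{L+1}$. By monotonicity and \eqref{inv} for $T_k$,
\[
Q_{k+1}(|f_\tau|,n,L)=Q_k\bigl(|f_\tau|,n,q(n+|f_\tau|(L))\bigr)
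\le Q_k(|f_\tau|,n,|w_{L+1}|)\le|\tau|.
\]
This proves \eqref{inv} for $T_{k+1}$. Now
$T(f,x)=T_d(f,x,2^{q(n)}-1)$ and $f'=f_\tau$ have the required
properties, by Lemma~\ref{major}.

It remains to count levels. Define $W\in\B_r$ by
\begin{equation}\label{W}
\begin{gathered}
W(f,3z)=f(z),\qquad W(f,3\tup{x,\tau,w}+1)=A(f,x,\tau,w),\\
W(f,3\tup{x,\tau}+2)=R(f,x,\tau).
\end{gathered}
\end{equation}
Each value of $f$, $A$ or $R$ is obtained by one call to
$g=\lambda u.W(f,u)$. Make this replacement in the construction, and
treat $g$ as the function argument. The passage from $T_k$ to $T_{k+1}$
then consists of one iteration, with $L+1$ rounds and state bound $2^L$,
followed by one more use of $T_k$. The body of the iteration is composed
of $T_k$ and functionals of level $0$. So $T_k$ has level $k$ as a
functional of $g$, and $T(f,x)$ and $R(f,x,T(f,x))$ have level $d$ as
functionals of $g$. Lemma~\ref{subst} finishes the proof.
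\end{proof}

\section{Recursions and Revisions}

Describe a configuration of a machine by its state, its head positions,
the last query, and the contents of all tapes except the answer tape.
After $t$ steps on input $x$ this description has length $O(|x|+t)$,
however long the answers were. The next description is a level $0$
functional of the present one, since one use of $\Ap$ recovers the answer
tape. Hence \emph{simulating a machine for $|\tau|$ steps has level $1$}.

Parts (a)--(c) of the next lemma are in \cite{KaS,KS}; we recall the
short arguments. We assume throughout that step-counts satisfy
$p(m)\ge m$.

\begin{lemma}\label{basic}
Let $M$ have a polynomial step-count $p$.
\begin{enumerate}
\item[(a)] If at some moment the input and all answers received so far
have length at most $m$, then $M$ has made at most $p(m)$ steps. In
particular, a query written by then has length at most $p(m)$.
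\item[(b)] If $M$ makes at most $c$ length revisions in every run, or at
most $c$ lookahead revisions in every run, then its running time is
bounded by a second order polynomial.
\item[(c)] $\SPT\subseteq\MPT$.
\item[(d)] $\B_0\circ\MPT\subseteq\MPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply the step-count to the oracle which is $0$ at all points not yet
queried.

(b) For length revisions let $m_0=|x|$ and $m_{j+1}=m_j+|f|(p(m_j))$. By
(a), the $j$-th revision has length at most $m_j$, so the time is at most
$p(m_c)$. For lookahead revisions let $\ell_0=0$ and
$\ell_{j+1}=p(|x|+|f|(\ell_j))$. The $j$-th revision has length at most
$\ell_j$, so the time is at most $\ell_{c+1}$.

(c) Simulate $M$, keeping track of the least $m$ as in (a). At the start,
and whenever $m$ increases, ask a dummy query of length $p(m)$. Only the
dummy queries can be lookahead revisions.

(d) The composition is computed by a fixed number of runs of the inner
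machine, with polynomial time work in between. Each input to such a run
has length polynomial in $|x|$ and the longest answer so far, so there is
a polynomial step-count. A lookahead revision of the whole computation is
a lookahead revision of the run in which it occurs.
\end{proof}

The second inclusion below extends the factorization of the limited
recursion operator in \cite{KS}.

\begin{lemma}\label{factor}
$\B_0\subseteq\SPT\subseteq\B_1$ and $\B_{r+1}\subseteq\SPT\circ\B_r$.
Consequently,
\[
\B_r=\SPT^r\circ\B_0\qquad\text{and}\qquad
\SPT^r\subseteq\B_r\subseteq\SPT^{r+1}.
\]
\end{lemma}

\begin{proof}
A member of $\B_0$ is evaluated with a fixed number of queries and a
polynomial step-count, so it is in $\SPT$.

Let $M$ have step-count $p$ and at most $c$ length revisions. Given $w$
with $|w|\ge|x|$, simulate $M$ on $x$ for at most $p(|w|)$ steps,
stopping at the first answer longer than $|w|$. By
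Lemma~\ref{basic}(a), either $M$ halts or such an answer occurs. Start
with $w=x$, and after each unfinished simulation replace $w$ by that
answer. Each replacement comes from a new length revision, so $c+1$
simulations suffice. This is a composition of level $1$ functionals.

Now let $F\in\B_{r+1}$ be given by a term in members of $\B_r$ and
iterations $\It_H$, $H\in\B_r$. Using tags as in \eqref{W}, combine into
one $G\in\B_r$ the members of $\B_r$ in the term, the functionals
$\min(H(f,\vec x,v),b)$ for its iterations, and the identity function
$b\mapsto b$.

A machine with an arbitrary oracle $g$ evaluates the term as if $g$ were
$\lambda u.G(f,u)$. Each member of $\B_r$ takes one query. For an
iteration with bound $b$, the machine first asks for the identity at $b$
and aborts unless the answer is $b$. It then performs the rounds, one
query each, and aborts if an answer exceeds $b$. An aborted run outputs
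$0$. Since $b$ has already been received as an answer, a round which does
not abort makes no length revision. So for every $g$ the number of length
revisions is bounded in terms of the size of the term. The machine has a
polynomial step-count, because every subterm has a value of length
polynomial in the lengths of the input and the answers. On the oracle
$\lambda u.G(f,u)$ it never aborts and computes $F$.

The consequences follow by induction and Lemma~\ref{subst}.
\end{proof}

\section{Nested Pointer Chasing}

\begin{definition}
Let $U_0(f,y,a)=a$ and $U_{k+1}(f,y,a)=z_{|y|}$, where
\[
z_0=a,\qquad z_{i+1}=U_k(f,y,f(z_i))\res|a|.
\]
Let $V_k(f,\tup{y,a})=U_k(f,y,a)\bmod2$.
\end{definition}

\begin{lemma}\label{U}
$U_k\in\B_k$. For $k\ge1$, $U_k$ and $V_k$ are computable in polynomial
time of depth $k-1$.
\end{lemma}

\begin{proof}
Since $|z_i|\le|a|$, $U_{k+1}$ is a loop with a body of level $k$. A
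machine for $U_1$ reads only the first $|a|$ digits of each answer, so it
runs in ordinary polynomial time. For $k\ge1$, a machine for $U_{k+1}$
runs the machine for $U_k$ on $|y|$ arguments of length at most
$|f|(|a|)$. This raises the depth by at most one.
\end{proof}

\begin{theorem}\label{lower}
For every $k\ge1$, $V_k\notin\MPT^{k-1}\circ\SPT$.
\end{theorem}

\begin{proof}
Suppose that $V_k$ is computed by a tower of machines $M_1,\dots,M_k$
with polynomial step-counts. Here $M_1$ has oracle $f$ and makes at most
$c$ length revisions. For $i\ge2$, the queries of $M_i$ are answered by
running $M_{i-1}$, and $M_i$ makes at most $c$ lookahead revisions. The
\emph{$i$-computation on $b$} is the run of $M_i$ on input $b$, together
with all the runs of lower machines which it causes. It \emph{asks} $z$
if one of its runs of $M_1$ queries $f$ at $z$.

There is a polynomial $E$, with $E(m)\ge m$, such that whenever $b$ and
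all values of $f$ have length at most $m$, every $i$-computation on $b$
takes at most $E(m)$ steps in total. Indeed, by induction on $i$ the
total is polynomial in $|b|$ and a bound on the lengths of the values of
$f$. For the induction step, substitute the bound for the
$i$-computation into the second order polynomial which
Lemma~\ref{basic}(b) gives for $M_{i+1}$. All queries in the computation
then have length at most $E(m)$.

\medskip\emph{The oracle.}
Let $N=c+2$ and fix $y$ with $|y|=N$. Take the complete $N$-ary tree of
height $k$, the leaves having height $0$, and number its nodes
$0,1,\dots,e$ in preorder. Write $\pi(j)$ for the parent of $j$ and $u^*$
for the last node in the subtree of $u$. Thus the proper descendants of
$u$ are $u+1,\dots,u^*$, the first child of $u$ is $u+1$, and the sibling
following $v$ is $v^*+1$. For a large $n$ put
\[
L_0=n,\qquad L_{j+1}=2E(3L_j)+1.
\]
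As $e$ is constant, $L_e$ is bounded by a polynomial in $n$.

Let $a_0=2^n-1$ and $x_0=\tup{y,a_0}$, so that $|x_0|\le3n$ for large
$n$. For $1\le j\le e$ choose $a_j$ independently and uniformly among the
numbers of length $L_j$, and define the \emph{key}
\[
\kappa_j=a_{j-1}\res L_{\pi(j)}.
\]
For $0\le s\le e$ let $f_s(\kappa_j)=a_j$ for $1\le j\le s$, using the
least $j$ if keys coincide, and let $f_s$ be $0$ elsewhere.

Call $b$ \emph{$u$-small} if $|b|\le L_u/2$ or $b=x_0$. Such a $b$ has
length at most $3L_u$, and is $u'$-small for all $u'\ge u$. We claim that
for large $n$ the $a_j$ can be chosen so that the keys are distinct and
the following holds.
\begin{quote}
$(*)$ If $1\le i\le k$, $s+2\le j\le e$, and $b$ is $\pi(j)$-small, then
the $i$-computation on $b$ with oracle $f_s$ does not ask $\kappa_j$.
\end{quote}
To see this, fix $i,s,j,b$ and put $L=L_{\pi(j)}\ge n$. The computation
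depends only on $a_0,\dots,a_s$, and asks at most $E(3L_e)$ points. The
key $\kappa_j$ is independent of $a_0,\dots,a_s$ and is uniform on
$2^{L-1}$ numbers. There are at most $2^{L/2}+1$ choices of $b$. So $(*)$
fails with probability at most $4ke^2E(3L_e)2^{-n/2}$. Some two keys
coincide with probability at most $e^22^{1-n}$. Both bounds tend to $0$,
which proves the claim.

Fix such a choice. Neither $(*)$ nor the keys involve $a_e$, so we remain
free to choose it. For every node $v$ of height $h$,
\begin{equation}\label{value}
U_h(f_e,y,a_v)=a_{v^*}\res L_v.
\end{equation}
This is clear for leaves. If $v$ has children $v_1,\dots,v_N$, the loop
starts at $z_0=a_v=\kappa_{v_1}$. If $z_{i-1}=\kappa_{v_i}$, then
$f_e(z_{i-1})=a_{v_i}$, and by induction on the height
$z_i=a_{v_i^*}\res L_v$. This is $\kappa_{v_{i+1}}$ for $i<N$, and is
$a_{v^*}\res L_v$ for $i=N$.

\medskip\noindent\textbf{Claim.} {\sl If $u$ has height $i\ge1$ and $b$
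is $u$-small, then the $i$-computation on $b$ with oracle $f_{u^*-1}$
does not ask $\kappa_{u^*}$.}

\medskip
We use induction on $i$. Suppose that the computation asks
$\kappa_{u^*}$. We first show that it meets the keys below $u$ in order.
Let $u<j\le u^*$, and let $t_j$ be the first moment at which one of
$\kappa_j,\dots,\kappa_{u^*}$ is asked. Up to and including the posing of
that query, the computation coincides with the one for the oracle
$f_{j-1}$. For $j<j'\le u^*$ we have $\pi(j')\ge u$, so $b$ is
$\pi(j')$-small, and $(*)$ shows that the query is not $\kappa_{j'}$.
Hence it is $\kappa_j$. It follows that $t_{u+1}<\dots<t_{u^*}$.

If $i=1$, then $u^*=u+N$. For $u<j<u^*$, the answer at $t_j$ has length
$L_j>3L_{j-1}$. The input has length at most $3L_{j-1}$, and all earlier
answers are values of $f_{j-1}$. So $M_1$ makes $N-1>c$ length revisions,
a contradiction.

Let $i\ge2$. For a child $v$ of $u$, let $b_v$ be the query of $M_i$
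which is being answered at the moment $t_{v^*}$. Up to that moment
everything proceeds as with the oracle $f_{v^*-1}$. This has two
consequences.
\begin{enumerate}
\item[(i)] The $(i-1)$-computation on $b_v$ with oracle $f_{v^*-1}$ asks
$\kappa_{v^*}$. By the induction hypothesis $b_v$ is not $v$-small, so
$|b_v|>L_v/2$.
\item[(ii)] All queries of $M_i$ up to and including $b_v$ have length at
most $E(3L_{v^*})$.
\end{enumerate}
If $v'=v^*+1$ is the next child of $u$, then
$|b_{v'}|>L_{v^*+1}/2>E(3L_{v^*})$ by (i). By (ii), $M_i$ therefore makes
a lookahead revision after $b_v$ and no later than $b_{v'}$. There are
$N-1>c$ pairs of consecutive children, a contradiction. The Claim is
proved.

\medskip
Apply the Claim to the root and $b=x_0$. The $k$-computation on $x_0$
with oracle $f_{e-1}$ does not ask $\kappa_e$. So it gives the same
output with oracle $f_e$, whatever $a_e$ is. But by \eqref{value},
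$V_k(f_e,x_0)$ is the $n$-th digit of $a_e$, which can be chosen to be
either $0$ or $1$.
\end{proof}

By Lemmas~\ref{basic}(c) and~\ref{factor}, and since $\Ap\in\SPT$, the
class $\MPT^d\circ\SPT$ contains $\B_d$, $\SPT^{d+1}$ and $\MPT^d$.
Therefore
\begin{equation}\label{notin}
V_{d+1}\notin\B_d\cup\MPT^d\cup\SPT^{d+1}\qquad(d\ge0).
\end{equation}

\section{The Main Results}

\begin{theorem}\label{rec}
If $F$ is defined from $G,H\in\B_r$ by either schema of
Definition~\ref{schemata}, with bounds of depth at most $d$, then
$F\in\B_{r+d+1}$. For each schema and all $r,d\ge0$, some such $F$ is not
in $\B_{r+d}$.
\end{theorem}

\begin{proof}
Consider recursion on notation first. Let $R(f,\tup{x,y},\tau)$ code the
sequence of values obtained by carrying out the recursion along
$y\res0,\dots,y\res|y|$, each value being replaced by its minimum with
$2^{|\tau|}$ as soon as it is computed. Then $R\in\B_{r+1}$. If no entry
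equals $2^{|\tau|}$, the entries are the true values.

Apply Theorem~\ref{clock} to $R$ and $Q(l,n,n)$, obtaining
$\tau=T(f,\tup{x,y})$ and $f'$. The true values for $f'$ have length at
most $|\tau|$, so no entry of the sequence for $f'$ equals $2^{|\tau|}$.
The sequence for $f$ is the same. Its last entry is therefore
$F(f,x,y)$, and $F\in\B_{r+d+1}$.

For recursion of polynomial length, let $R(f,x,\tau)$ code the values at
$y=0,\dots,|\tau|$, cut off in the same way. Apply Theorem~\ref{clock} to
$R$ and $P+Q$. By conditions (a) and (b) for $f'$, no entry equals
$2^{|\tau|}$. Hence $F^*(f,x,y)=F^*(f',x,y)$ for all $y\le|\tau|$. Since
$|\tau|\ge P(|f'|,|x|)$, condition (c), with $f$ and $f'$ interchanged,
extends this equality to all $y$. By (b), $F(f,x)=F(f',x)$, and this is
the last entry of $R(f,x,\tau)$. Again $F\in\B_{r+d+1}$.

For optimality, let $x=\tup{y,a_0}$ and evaluate $U_{r+d+1}(f,y,a_0)$
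with a stack of at most $d+1$ frames, numbered from $0$. Frame $j$ is a
triple $(a,z,i)$ recording that the loop for $U_{r+d+1-j}(f,y,a)$ has
reached $z_i=z$. Initially the only frame is $(a_0,a_0,0)$. If the top
frame is $(a,z,i)$ and has number $j$, one step does the following.
\begin{itemize}
\item If $i<|y|$ and $j<d$, push $(f(z),f(z),0)$.
\item If $i<|y|$ and $j=d$, replace the frame by
$(a,U_r(f,y,f(z))\res|a|,i+1)$.
\item If $i=|y|$ and $j>0$, pop the frame, and replace the frame
$(a',z',i')$ below it by $(a',z\res|a'|,i'+1)$.
\item If $i=|y|$ and $j=0$, change nothing.
\end{itemize}
This step has level $r$. The entries of frame $j$ have length at most
$|x|+\ell_j$, where $\ell_0=|x|$ and $\ell_{j+1}=|f|(\ell_j)$. So the
length of the stack is always bounded by a polynomial of depth $d$. The
stack is final after $p(|x|)$ steps, for an ordinary polynomial $p$.

Thus the stack after $|Y|$ steps, as a functional of $(f,x,Y)$, is
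defined by the first schema. The final stack is defined by the second
schema with $P=p$; condition (c) holds because $p$ does not depend on the
oracle and a final stack never changes. From either functional we obtain
$V_{r+d+1}$ by composition with polynomial time functions. By
\eqref{notin}, neither is in $\B_{r+d}$.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge0$. Every functional computable in polynomial time of depth $d$
belongs to $\B_{d+1}\cap\MPT^{d+1}\cap\SPT^{d+2}$. The $0$--$1$ valued
functional $V_{d+1}$ is computable in polynomial time of depth $d$ and
belongs to none of $\B_d$, $\MPT^d$ and $\SPT^{d+1}$.
\end{theorem}

\begin{proof}
The second assertion is Lemma~\ref{U} together with \eqref{notin}.

Let $M$ compute $F$ in time $P$ of depth at most $d$. Let $R(f,x,\tau)$
be $F(f,x)+1$ if $M$ halts on $(f,x)$ within $|\tau|$ steps, and $0$
otherwise. This is a simulation, so $R\in\B_1$. The queries made in the
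first $|\tau|$ steps form a support of level $1$, since the simulation
can carry the best query along.

Apply Theorem~\ref{clock} with this support, and let $\tau=T(f,x)$. With
oracle $f'$ the machine halts within $P(|f'|,|x|)\le|\tau|$ steps. So
$R(f,x,\tau)=R(f',x,\tau)\ne0$, and $F(f,x)=R(f,x,\tau)-1$. Thus
$F\in\B_d\circ\{W\}$, with $W\in\B_1$ as in \eqref{W}.
Lemmas~\ref{subst} and~\ref{factor} give
\[
F\in\B_{d+1}\subseteq\SPT^{d+2}.
\]

In the present case $W$ is also in $\MPT$. To compute $W(f,u)$, a machine
either makes one query, or simulates $M$ for at most $|u|$ steps and
possibly scans numbers up to $|u|$. It has a polynomial step-count, and
all its queries have length at most $|u|$. If it begins with the dummy
query $u$, it makes no further lookahead revision. By
Lemma~\ref{factor} and Lemma~\ref{basic}(c),(d),
\[
F\in\SPT^d\circ\B_0\circ\MPT\subseteq\SPT^d\circ\MPT\subseteq\MPT^{d+1}.
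\qedhere
\]
\end{proof}

\begin{corollary}\label{hier}
$\B=\bigcup_k\SPT^k=\bigcup_k\MPT^k$. Each of the hierarchies $\B_k$,
$\SPT^k$ and $\MPT^k$ is strict at every step. No finite set of basic
feasible functionals, together with the polynomial time functions,
generates $\B$ by substitution for number arguments.
\end{corollary}

\begin{proof}
We have $\B_r\subseteq\SPT^{r+1}\subseteq\MPT^{r+1}$. Conversely,
$\MPT\subseteq\B$ by Lemma~\ref{basic}(b) and Theorem~\ref{main}, and
$\B$ is closed under $\circ$ by Lemma~\ref{subst}. The functionals $V_k$
witness strictness. A finite subset of $\B$ lies in some $\B_r$, which is
closed under substitution for number arguments and omits $V_{r+1}$.
\end{proof}

We close with the correction announced in the Introduction.

\begin{proposition}\label{three}
$\MPT\subseteq\B_2\subseteq\SPT^3$, but $\MPT\not\subseteq\SPT^2$.
\end{proposition}

\begin{proof}
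Let $M$ have step-count $p$ and at most $c$ lookahead revisions. Given
$x$ and $w$, run $M$ on $x$ until it halts or is about to ask a query
longer than $|w|$. Return the output or that query, with a tag telling
which. By Lemma~\ref{basic}(a) this takes time polynomial in
$|x|+|w|+|f|(|w|)$, so it has level $2$ by Theorem~\ref{main}. Start with
$w=0$ and repeatedly replace $w$ by the returned query. Each returned
query is a new lookahead revision, so $c+1$ runs suffice. Hence
$\MPT\subseteq\B_2$.

Now let $D(f,x)$ be the least $j$ such that $j=x$ or
$\max_{i\le j}|f(i)|\le j$. A machine computes $D$ by asking the dummy
query $x$ and then the queries $0,1,2,\dots$ in turn. It makes no
lookahead revision after the first query. It reaches $j\ge1$ only after
an answer of length at least $j$, so it has a polynomial step-count. Thus
$D\in\MPT$.

Suppose that $D$ is computed by $M_2$ with its queries answered by $M_1$,
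where both machines have step-count $p$ and at most $c$ length revisions.
Run this tower on $x=2^n-1$, defining the oracle as the run proceeds.
Keep a counter $\Lambda$, initially $0$. When $M_1$, running on $b$, asks
a point never asked before, replace $\Lambda$ by $\max(\Lambda,|b|)+1$
and answer with a number of length $\Lambda$. Answer repeated queries
consistently. Every finite part of this process is consistent with a
total oracle, so the bounds on the machines apply to it.

Every new point causes a length revision of $M_1$. Hence each run of
$M_1$ asks at most $c$ new points. Suppose that the input of $M_2$ and
the answers it has received so far have length at most $m$. Counting the
pending query, $M_2$ has posed at most $p(m)+1$ queries, each of length
at most $p(m)$. So when the pending query has been answered,
\[
\Lambda\le p'(m):=p(m)+c\,(p(m)+1),
\]
and the answer has length at most $p(p'(m))$. As $M_2$ makes at most $c$
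length revisions, $m$ and $\Lambda$ stay bounded by a polynomial in $n$.
So the run halts, and $\Lambda<x$ at the end if $n$ is large.

The points asked have received answers of distinct lengths between $1$
and $\Lambda$. So the least point $j_0$ which was not asked satisfies
$j_0\le\Lambda$, and $\max_{i\le j}|f(i)|>j$ for all $j<j_0$. If we
complete the oracle by zeros, then $D(f,x)\le\Lambda<x$. If instead we
give $f(j_0)$ length $x$, then $D(f,x)=x$. The tower gives the same
output in both cases, a contradiction.
\end{proof}

\renewcommand{\refname}{The Bibliography}
\begin{thebibliography}{99}

\bibitem{Cob} A.~Cobham, The intrinsic computational difficulty of
functions, in \emph{Logic, Methodology and Philosophy of Science},
North-Holland, 1965, 24--30.

\bibitem{Cook} S.~A.~Cook, Computability and complexity of higher type
functions, in \emph{Logic from Computer Science}, Springer, 1992, 51--72.

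\bibitem{HKMP} E.~Hainry, B.~M.~Kapron, J.-Y.~Marion and R.~P\'echoux,
Complete and tractable machine-independent characterizations of
second-order polytime, arXiv:2208.14739.

\bibitem{IS} A.~Ignjatovic and A.~Sharma, Some applications of logic to
feasibility in higher types, \emph{ACM Trans. Comput. Log.} 5 (2004),
332--350; arXiv:cs/0204045.

\bibitem{KC} B.~M.~Kapron and S.~A.~Cook, A new characterization of
type-2 feasibility, \emph{SIAM J. Comput.} 25 (1996), 117--132.

\bibitem{KS} B.~M.~Kapron and F.~Steinberg, Type-two polynomial-time and
restricted lookahead, \emph{Theoret. Comput. Sci.} 813 (2020), 1--19;
arXiv:1801.07485.

\bibitem{KS2} B.~M.~Kapron and F.~Steinberg, Type-two iteration with
bounded query revision, arXiv:1908.04923.

\bibitem{KaS} A.~Kawamura and F.~Steinberg, Polynomial running times for
polynomial-time oracle machines, FSCD 2017; arXiv:1704.01405.

\bibitem{Meh} K.~Mehlhorn, Polynomial and abstract subrecursive classes,
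\emph{J. Comput. System Sci.} 12 (1976), 147--178.

\bibitem{NW} N.~Nisan and A.~Wigderson, Rounds in communication
complexity revisited, \emph{SIAM J. Comput.} 22 (1993), 211--219.

\bibitem{Osi} K.~Osipov, Step recursion: exact oracle degrees, clock
capacity and adaptive query lower bounds, arXiv:2612.14818.

\end{thebibliography}
\end{document}
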